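\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\SCH}{\mathrm{SCH}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\ITP}{\mathrm{ITP}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Pk}{\mathcal{P}_\kappa}
\newcommand{\rest}{\upharpoonright}

\newtheorem{theo}{Theorem}[section]
\newtheorem{quest}{Question}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{claim}[theo]{Claim}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title[The super tree property up to a failure of SCH]{The super tree property up to a failure of the Singular Cardinals Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Solovay's theorem on the Singular Cardinals Hypothesis has no level-by-level analogue for the super tree property. From two extendible cardinals we build a model of $\ZFC$ with a regular cardinal $\kappa$ and a strong limit cardinal $\mu>\kappa$ of countable cofinality such that $\ITP(\kappa,\mu)$ holds and $2^\mu>\mu^+$. In the same model, for every $\lambda$, each thin $(\kappa,\lambda)$-list that is ordinal definable from a $\mu$-sequence of ordinals has an ineffable branch. This answers negatively the local form and the definable form of the question whether $\ITP$ implies $\SCH$. The unrestricted question remains open, since $\TP(\kappa,\mu^+)$ fails in our model.
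\end{abstract}

\maketitle

\section{Introduction}

A strongly compact cardinal is inaccessible, and it also satisfies a compactness principle: coherent local solutions to a problem can be amalgamated into a global one. The two-cardinal tree properties isolate the second feature in a form that makes sense at successor cardinals. It is natural to ask which classical consequences of strong compactness depend on this feature alone.

\begin{defi}[\cite{Wei}]
Let $\kappa$ be regular and uncountable and let $\lambda\geq\kappa$. A \emph{$(\kappa,\lambda)$-list} is a sequence $d=\langle d_x: x\in\Pk(\lambda)\rangle$ with $d_x\subseteq x$. It is \emph{thin} if $|\{d_y\cap x: y\supseteq x\}|<\kappa$ for club many $x$. A set $b\subseteq\lambda$ is a \emph{cofinal branch} of $d$ if for every $x$ there is $y\supseteq x$ with $d_y\cap x=b\cap x$. It is an \emph{ineffable branch} if $\{x: d_x=b\cap x\}$ is stationary.

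The principle $\TP(\kappa,\lambda)$ says that every thin $(\kappa,\lambda)$-list has a cofinal branch, and $\ITP(\kappa,\lambda)$ says that every such list has an ineffable branch. The \emph{strong} and \emph{super tree properties} at $\kappa$ assert, respectively, $\TP(\kappa,\lambda)$ and $\ITP(\kappa,\lambda)$ for all $\lambda\geq\kappa$.
\end{defi}

For inaccessible $\kappa$ these properties characterize strong compactness and supercompactness, by theorems of Jech and Magidor. Solovay \cite{Sol} proved that the Singular Cardinals Hypothesis ($\SCH$) holds above a strongly compact cardinal. This leads to the following problem, raised in \cite{HS19} and \cite{CHMNSU}, studied in \cite{LH}, and recorded as open in \cite{Adk}.

\begin{quest}\label{Q1}
Does the strong, or the super, tree property at $\kappa$ imply $\SCH$ above $\kappa$?
\end{quest}

Most of the evidence has pointed to a positive answer. The stronger principle $\mathrm{ISP}$ implies $\SCH$, by work of Viale \cite{Via} and Krueger \cite{Kru}. Lambie-Hanson \cite{LH} derived $\SCH$ from a narrow system property closely related to the strong tree property. In the other direction, Hachtman and Sinapova \cite{HS19} forced a strong form of $\SCH$ to fail across a cardinal with the super tree property. In \cite{CHMNSU} the super tree property holds at the successor of a cardinal that violates $\SCH$. Neither of these results gives a failure of $\SCH$ at a strong limit cardinal above $\kappa$.

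Solovay's theorem is local: if $\mu>\kappa$ is a strong limit of countable cofinality and $\kappa$ is $\mu$-strongly compact, then $2^\mu=\mu^+$. We shall consider the corresponding local form of Question \ref{Q1}, and also its restriction to definable lists.

\begin{quest}\label{Q2}
Let $\mu>\kappa$ be a strong limit cardinal of countable cofinality. Does $\ITP(\kappa,\mu)$ imply $2^\mu=\mu^+$?
\end{quest}

\begin{quest}\label{Q3}
Does the super tree property at $\kappa$ for definable lists imply $\SCH$ above $\kappa$?
\end{quest}

Both answers are negative.

\begin{theo}[Main Theorem 1]\label{Main1}
Assume that there are two extendible cardinals. Then some generic extension has an inner model $N$ of $\ZFC$ in which there are a successor cardinal $\kappa$ and a strong limit cardinal $\mu>\kappa$ of countable cofinality such that
$$\ITP(\kappa,\mu)\quad\text{and}\quad 2^\mu>\mu^+.$$
\end{theo}

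\begin{theo}[Main Theorem 2]\label{Main2}
In the same model, for every $\lambda\geq\kappa$, every thin $(\kappa,\lambda)$-list that is ordinal definable from a $\mu$-sequence of ordinals has an ineffable branch.
\end{theo}

As far as we know, even $\TP(\kappa,\mu)$ had not been obtained together with a failure of $\SCH$ at a strong limit $\mu>\kappa$. We stress that these theorems fall short of answering Question \ref{Q1} itself. Proposition \ref{Sharp} shows that $\TP(\kappa,\mu^+)$ fails in $N$.

Our starting point is the way in which Hayut, Magidor and Poveda \cite{HMP} preserve $C^{(n)}$-supercompactness under a product of Prikry forcings. They read a generic object off an iterated ultrapower. They then show that adjoining it to the last model restores closure under sequences, because every element of that model can be decoded from the generic. We use the same two steps to build $N$. The closure lets us assemble a branch inside $N$ from countably many pieces.

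The analysis of Prikry forcing by iterated ultrapowers goes back to Bukovsk\'y \cite{Buk} and Dehornoy \cite{Deh}, and it was used to prove compactness results in \cite{HU} and \cite{BHU}. The generic object that we adjoin follows a construction of Merimovich \cite{Mer07}, in the form used in \cite{BHU} and \cite{Hay23}. Our model should be compared with his supercompact extender-based Prikry extension \cite{Mer11}, although we never need that forcing. The new ingredient is Theorem \ref{Approx}: for a suitable $\kappa$ and a suitable extender, the ultrapower contains every branch of each of its thin trees.

In Section \ref{S2} we choose $\kappa$, and in Section \ref{S3} we prove Theorem \ref{Approx}. Section \ref{S4} contains the construction of $N$ and the proofs of the main theorems. Sections \ref{S5} and \ref{S6} summarize the situation and list what remains open. Undefined notions can be found in \cite{Jec}.

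\section{Thin families can have few members}\label{S2}

The cardinal $\kappa$ will be $\nu^+$, where $\nu$ is a limit of supercompact cardinals. Any such $\nu$ gives the super tree property in the ground model. We also need thinness, which only concerns sets of size $\nu$, to bound the number of branches on much larger sets. This is an instance of Chang's Conjecture, and it dictates the choice of $\nu$.

\subsection{Lists and trees}

\begin{defi}
A \emph{$(\kappa,\lambda)$-tree} is a sequence $T=\langle T_x:x\in\Pk(\lambda)\rangle$ of non-empty sets $T_x\subseteq\mathcal P(x)$ such that $t\cap x\in T_x$ whenever $x\subseteq y$ and $t\in T_y$. It is \emph{thin} if $|T_x|<\kappa$ for all $x$. A \emph{branch} of $T$ is a set $b\subseteq\lambda$ with $b\cap x\in T_x$ for all $x$.
\end{defi}

To a thin list $d$ we associate the tree
$$T^d_x=\{s\subseteq x: \text{the set of $y\supseteq x$ with $d_y\cap x=s$ is cofinal in $\Pk(\lambda)$}\}.$$
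Since $\Pk(\lambda)$ is $\kappa$-directed, $T^d$ is a thin tree. Every ineffable branch of $d$ is a branch of $T^d$. Conversely, if $T$ is a thin tree without branches, then any choice of $d_x\in T_x$ gives a thin list without cofinal branches.

The following theorem extends results of Magidor and Shelah \cite{MS} and of Fontanella \cite{Fon}.

\begin{theo}[Hachtman--Sinapova \cite{HS20}]\label{HS}
If $\nu$ is the supremum of an increasing $\omega$-sequence of supercompact cardinals, then $\ITP(\nu^+,\lambda)$ holds for all $\lambda\geq\nu^+$.
\end{theo}

We shall also use a standard variant of Silver's branch lemma.

\begin{lemma}\label{Silver}
Let $\nu$ be a strong limit cardinal. A forcing closed under decreasing sequences of length at most $\nu$ adds no branch to a thin $(\nu^+,\lambda)$-tree.
\end{lemma}

\begin{proof}
Suppose that $p$ forces $\dot b$ to be a new branch of $T$. Build conditions $\langle p_s:s\in 2^{\leq\nu}\rangle$ below $p$, decreasing along each path, and ordinals $\alpha_s$ for $s\in 2^{<\nu}$, so that $p_{s^\frown0}$ and $p_{s^\frown1}$ decide ``$\alpha_s\in\dot b$'' differently. The set $x=\{\alpha_s:s\in2^{<\nu}\}$ has size at most $\nu$. Extending each $p_f$, for $f\in2^\nu$, to decide $\dot b\cap x$, we get $2^\nu$ distinct members of $T_x$. This contradicts thinness.
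\end{proof}

\subsection{The choice of $\nu$}

Call a family $\mathcal B$ of sets \emph{$\nu$-thin} if $|\{b\cap x:b\in\mathcal B\}|\leq\nu$ for every $x$ of size at most $\nu$. The reflection argument in the next proof is of the kind used in \cite{LMS} and \cite{Hay17}.

\begin{prop}\label{Prep}
Let $\delta<\rho$ be extendible cardinals. After a forcing of size less than $\delta$, there is $\nu<\delta$ such that:
\begin{enumerate}
\item[(a)] $\delta$ is extendible and $\rho$ is strongly compact.
\item[(b)] $\nu$ is the supremum of an increasing $\omega$-sequence of supercompact cardinals, all of which remain supercompact after any $\nu^+$-directed closed forcing.
\item[(c)] There is a stationary set $S\subseteq\rho$ of cardinals of cofinality $\omega$ such that, for $\tau\in S$, every $\nu$-thin family of subsets of $\tau$ has size at most $\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
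Call a cardinal \emph{suitable} if it has cofinality $\omega$ and is a limit of supercompact cardinals. Since $\rho$ is extendible, the suitable cardinals are stationary in $\rho$. For each suitable $\tau>\delta$ fix an increasing sequence $\langle\tau_n:n<\omega\rangle$ of inaccessible cardinals above $\delta$ converging to $\tau$. Say that $\nu$ \emph{captures} $\tau$ if for every sequence $\langle B_i:i<\tau^+\rangle$ of subsets of $V_\tau$ there is $I\subseteq\tau^+$ such that
\begin{equation}\label{capture}
|I|=\nu^+\quad\text{and}\quad|\{B_i\cap V_{\tau_n}:i\in I,\ n<\omega\}|\leq\nu.
\end{equation}

\begin{claim}
Every suitable $\tau>\delta$ is captured by some suitable $\nu<\delta$.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise choose a counterexample $\langle B^\nu_i:i<\tau^+\rangle$ for each suitable $\nu<\delta$, and put $B_i=\bigcup_\nu\{\nu\}\times B_i^\nu$. Let $\alpha=\tau^++\omega$, and let $\pi:V_\alpha\to V_\beta$ be elementary with $\crit(\pi)=\delta$ and $\pi(\delta)>\alpha$.

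In $V_\beta$, the cardinal $\tau$ is below $\pi(\delta)$, has cofinality $\omega$, and is a limit of ${<}\pi(\delta)$-supercompact cardinals. The set $\pi''\tau^+$ has size $\tau^+$. The sets $\pi(B_i)\cap V_{\pi(\tau_n)}$ all belong to $\pi''V_\tau$, which has size $\tau$. By elementarity, there are $\nu<\delta$ and $I\subseteq\tau^+$ satisfying \eqref{capture}, where $\nu$ has cofinality $\omega$ and is a limit of ${<}\delta$-supercompact cardinals.

As $\delta$ is supercompact, these cardinals are supercompact, so $\nu$ is suitable. But $B_i\cap V_{\tau_n}$ determines $B^\nu_i\cap V_{\tau_n}$. Thus $I$ contradicts the choice of $\langle B_i^\nu:i<\tau^+\rangle$.
\end{proof}

Fix a suitable $\nu<\delta$ that captures every member of a stationary set $S\subseteq\rho\setminus\delta$. Let $\langle\nu_m:m<\omega\rangle$ be an increasing sequence of supercompact cardinals converging to $\nu$. Let $\mathbb R\in V_\delta$ be the full support iteration of length $\omega$ whose $m$th step is Laver's preparation \cite{Lav} for $\nu_m$, chosen to be $\nu_{m-1}^+$-directed closed when $m>0$. Then (b) holds in the extension. Clause (a) and the stationarity of $S$ hold because $\mathbb R$ is small.

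The cardinal $\nu^+$ is preserved. Otherwise its new cofinality would be below some $\nu_m$. This is impossible, since the first $m+1$ steps have size less than $\nu$ and the rest of the iteration adds no $\nu_m$-sequences.

For (c), let $G\subseteq\mathbb R$ be generic, let $\tau\in S$, and suppose that $\langle b_i:i<\tau^+\rangle\in V[G]$ lists distinct subsets of $\tau$. Take a sequence of names $\dot b_i$ in $V$ and put $B_i=\{(r,\xi)\in\mathbb R\times\tau:r\Vdash\xi\in\dot b_i\}$. Let $I$ satisfy \eqref{capture}. The set $b_i\cap\tau_n$ is determined by $G$ and $B_i\cap V_{\tau_n}$, so there are at most $\nu$ such sets with $i\in I$ and $n<\omega$. Choose $x$ of size at most $\nu$ meeting the symmetric difference of any two distinct ones. Then the sets $b_i\cap x$, for $i\in I$, are pairwise distinct. Hence $\{b_i:i<\tau^+\}$ is not $\nu$-thin.
\end{proof}

From now on $V$ is the model given by Proposition \ref{Prep}. The objects $\nu,\delta,\rho,S$ are as in its statement, and $\kappa=\nu^+$.

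\section{An ultrapower can contain every branch of its thin trees}\label{S3}

We want an embedding $j:V\to M$ such that $V$ has no new branches of thin trees in $M$. A normal measure will not do, as Remark \ref{Measure} explains. We use instead an extender whose ultrapower first fails to be closed at the large cardinal $\rho$.

\subsection{The extender}

Let $\alpha=\rho^++\omega$, and let $\pi:V_\alpha\to V_\beta$ be elementary with $\crit(\pi)=\delta$ and $\pi(\delta)>\alpha$. Put
$$\Gamma=V_{\sup\pi''\rho}.$$
Derive from $\pi$ the extender with seeds in $\Gamma$, whose measures are $\{X\subseteq Z:a\in\pi(X)\}$ for $Z\in V_\rho$ and $a\in\pi(Z)$. Since $\Gamma$ is closed under $\omega$-sequences, this extender is countably complete. Its ultrapower $j:V\to M$ has the following properties.
\begin{enumerate}
\item[(E1)] $j\rest V_\rho=\pi\rest V_\rho$. In particular $\crit(j)=\delta$ and $j(\delta)>\rho^+$.
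\item[(E2)] Every element of $M$ has the form $j(f)(a)$, where $Z=\dom(f)\in V_\rho$ and $a\in j(Z)$.
\item[(E3)] $j$ is continuous at every regular cardinal $\geq\rho$, and $j(V_\rho)=\Gamma=V_{j(\rho)}$.
\item[(E4)] $M$ is closed under sequences of length less than $\rho$.
\end{enumerate}
The first two are the usual properties of a derived extender, and (E3) follows from them. For (E4), consider $\langle j(f_\xi)(a_\xi):\xi<\gamma\rangle$ with $\gamma<\rho$. Both $\langle a_\xi:\xi<\gamma\rangle$ and $j\rest\gamma$ belong to $\Gamma$, and $\langle j(f_\xi):\xi<\gamma\rangle$ is the composition of $j(\langle f_\xi:\xi<\gamma\rangle)$ with $j\rest\gamma$.

We record two consequences. By (E2), each element of $j(X)$ belongs to $j(y)$ for some $y\subseteq X$ of size less than $\rho$. By (E3), if $|y|<\rho$ then every subset of $j(y)$ belongs to $M$.

\subsection{Branches}

By (E4), $M$ and $V$ agree on $\Pk(\lambda)$ and on which trees in $M$ are thin.

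\begin{theo}\label{Approx}
Let $T\in M$ be a thin $(\kappa,\lambda)$-tree. Then every branch of $T$ in $V$ belongs to $M$.
\end{theo}

\begin{proof}
Replacing $T_x$ by $T_{x\cap\lambda}$ on a larger set, we may assume that $\lambda=j(\theta)$ for some $\theta\geq\rho$. Write $T=j(\mathcal T)(a)$, where $Z=\dom(\mathcal T)\in V_\rho$ and each $\mathcal T(z)$ is a thin $(\kappa,\theta)$-tree. Let $b\in V$ be a branch of $T$.

For $z\in Z$ and $y\in\mathcal P_\rho(\theta)$, the family
$$\mathcal B(z,y)=\{s\subseteq y: s\cap x\in\mathcal T(z)_x\text{ for all }x\in\Pk(y)\}$$
is $\nu$-thin. So when $|y|\in S$ we can fix a sequence $\langle t(z,y,\xi):\xi<|y|\rangle$ of subsets of $y$ that includes all members of $\mathcal B(z,y)$.

For such $y$, the set $b\cap j(y)$ belongs to $M$, and hence to $j(\mathcal B)(a,j(y))$. Therefore
$$b\cap j(y)=j(t)(a,j(y),\xi_y)\quad\text{for some }\xi_y<j(|y|).$$
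Since $\cf(|y|)=\omega$, there is $\sigma_y<|y|$ with $\xi_y<j(\sigma_y)$.

\begin{claim}
For some $\sigma<\rho$, the set $Y_\sigma=\{y:|y|\in S\text{ and }\sigma_y\leq\sigma<|y|\}$ is cofinal in $\mathcal P_\rho(\theta)$.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise pick, for each $\sigma<\rho$, a set $w_\sigma\in\mathcal P_\rho(\theta)$ with $\sigma\subseteq w_\sigma$ that is contained in no member of $Y_\sigma$. Choose $\tau\in S$ closed under $\sigma\mapsto|w_\sigma|$, and let $y=\bigcup_{\sigma<\tau}w_\sigma$. Then $|y|=\tau$. For $\sigma=\sigma_y<\tau$ we have $w_\sigma\subseteq y\in Y_\sigma$, a contradiction.
\end{proof}

Fix such a $\sigma$. As $\rho$ is strongly compact, there is a fine $\rho$-complete ultrafilter $D$ on $\mathcal P_\rho(\theta)$ containing $Y_\sigma$. For $z\in Z$ and $\xi<\sigma$ put
$$c(z,\xi)=\{\eta<\theta:\{y\in Y_\sigma:\eta\in t(z,y,\xi)\}\in D\}.$$
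Let $w\in\mathcal P_\rho(\theta)$. There are fewer than $\rho$ triples in $Z\times\sigma\times w$. So there is $y\in Y_\sigma$ containing $w$ such that
$$t(z,y,\xi)\cap w=c(z,\xi)\cap w\quad\text{for all }z\in Z\text{ and }\xi<\sigma.$$
Apply $j$ to this statement and evaluate it at $a$ and $\xi_y$. We obtain an ordinal $\xi(w)<j(\sigma)$ with
\begin{equation}\label{agree}
b\cap j(w)=j(c)(a,\xi(w))\cap j(w).
\end{equation}

Now choose $w^*\in\mathcal P_\rho(\theta)$ meeting the symmetric difference of any two distinct sets of the form $c(z,\xi)$. By elementarity, $j(c)(a,\xi)$ is determined by its intersection with $j(w^*)$, among the sets of this form. By \eqref{agree}, the set $j(c)(a,\xi(w))$ is therefore the same for all $w\supseteq w^*$. The sets $j(w)$ cover $j(\theta)$, so this common value is $b$. Hence $b\in M$.
\end{proof}

\begin{remark}\label{Measure}
\rm The theorem fails for the ultrapower $i:V\to M'$ by a normal measure on $\delta$. Fix bijections $e_\beta:\delta\to\beta$ for $\delta\leq\beta<\delta^+$. In $M'$, consider the sets $X\subseteq[i(\delta),i(\delta^+))$ that contain the suprema of their non-empty subsets of size less than $\kappa$ and satisfy $X\cap\beta=(i(e)_\beta{}''\delta)\setminus i(\delta)$ for all $\beta\in X$. For $x$ of size less than $\kappa$, a non-empty trace $X\cap x$ is determined by its supremum. So these traces form a thin tree in $M'$. The set $i''[\delta,\delta^+)$ is a branch of this tree and is not in $M'$.
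\end{remark}

\section{The super tree property can reach a failure of SCH}\label{S4}

We iterate $j$ and adjoin to the direct limit a function $F$ that records the seeds used at each step. The resulting model lies inside a Cohen extension of every finite iterate, which controls its cardinals. It is also closed under $\omega$-sequences. A branch found in the Cohen extension of $V$ will descend to it by Theorem \ref{Approx}.

\subsection{The iteration}

Let $\langle M_n,j_{n,m}:n\leq m\leq\omega\rangle$ be the iteration of $V=M_0$ by our extender and its images, with the direct limit at stage $\omega$. The extender is countably complete, so $M_\omega$ is well-founded, and we take it to be transitive. Write
$$j_n=j_{0,n},\quad k_n=j_{n,\omega},\quad \delta_n=j_n(\delta),\quad\rho_n=j_n(\rho),\quad\mu=\sup_{n<\omega}\delta_n.$$
The following facts come from (E1)--(E4) and elementarity.
\begin{enumerate}
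\item[(I1)] $M_\omega\subseteq M_{n+1}\subseteq M_n$, and $k_n$ is definable in $M_n$.
\item[(I2)] $\crit(k_n)=\delta_n$ and $\delta_n<\rho_n<j_n(\rho^+)<\delta_{n+1}$. Hence $j_\omega(\delta)=\mu$ and $M_\omega\cap V_{\delta_n}=M_n\cap V_{\delta_n}$.
\item[(I3)] For $n<\omega$, $M_n$ is closed under sequences from $V$ of length less than $\rho$.
\end{enumerate}
Theorem \ref{Approx} holds in each $M_n$ for $j_{n,n+1}$, with the same $\kappa$. Induction on $n$ gives the following.

\begin{cor}\label{AllN}
If a thin $(\kappa,\lambda)$-tree belongs to $\bigcap_{n<\omega}M_n$, then so does each of its branches in $V$.
\end{cor}

\subsection{The generic object}

Let $\mathbb C$ be the set of partial functions from $\Gamma$ to $V_\rho^{<\omega}$ of size less than $\rho$, ordered by reverse inclusion. It is $\rho$-directed closed and $\rho^+$-cc, so it preserves cofinalities. We identify a generic filter with its union $H:\Gamma\to V_\rho^{<\omega}$.

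Let $p\in\mathbb C$, and let $u$ be a function from a subset of $\dom(p)$ to $V_\rho$. We write $p*u$ for the condition obtained by appending $u(c)$ to $p(c)$ for each $c\in\dom(u)$. Define
$$e_p=\{(j(c),c):c\in\dom(p)\},\qquad p'=j(p)*e_p.$$
By (E3) and (E4), $e_p\in M$ and $p'\in j(\mathbb C)$. The map $p\mapsto p'$ preserves inclusion. If $H$ is generic, then $H'=\bigcup\{p':p\in\mathbb C,\ p\subseteq H\}$ is a total function on $j(\Gamma)$, and
\begin{equation}\label{append}
H'(j(c))=j(H(c))^\frown\langle c\rangle\quad\text{for all }c\in\Gamma.
\end{equation}

\begin{lemma}\label{Generic}
If $H$ is $\mathbb C$-generic over $V$, then $H'$ is $j(\mathbb C)$-generic over $M$.
\end{lemma}

\begin{proof}
Let $D\in M$ be dense open in $j(\mathbb C)$ and let $p\in\mathbb C$. It suffices to find $q\leq p$ with $q'\in D$. Write $D=j(\Delta)(a)$, where $Z=\dom(\Delta)\in V_\rho$ and each $\Delta(z)$ is dense open in $\mathbb C$.

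We construct a decreasing sequence $\langle q_\xi:\xi<\delta\rangle$ below $p$ and an increasing sequence $\langle\sigma_\xi:\xi<\delta\rangle$ below $\rho$ such that:
\begin{enumerate}
\item $\dom(q_\xi)\subseteq j(V_{\sigma_\xi})$;
\item $q_{\xi+1}*u\in\Delta(z)$ for every $z\in Z$ and every function $u$ from a subset of $\dom(q_\xi)$ to $V_{\sigma_\xi}$.
\end{enumerate}
Clause (1) can be arranged because $j''\rho$ is cofinal in $j(\rho)$. For (2) there are fewer than $\rho$ pairs $(z,u)$, and we treat them one at a time, using the closure of $\mathbb C$. If $r$ is the current condition, choose $r^*\leq r*u$ in $\Delta(z)$, and extend $r$ by the part of $r^*$ outside $\dom(r)$. The new condition $\bar r$ satisfies $\bar r*u=r^*$.

Let $q=\bigcup_\xi q_\xi$ and $\sigma=\sup_\xi\sigma_\xi$. As $\delta$ is regular, $q*u\in\Delta(z)$ for every $z\in Z$ and every function $u$ of size less than $\delta$ from a subset of $\dom(q)$ to $V_\sigma$. In $M$, the function $e_q$ has size less than $\rho<j(\delta)$. Its domain is contained in $\dom(j(q))$, and its range is contained in $j(V_\sigma)$. By elementarity, $q'=j(q)*e_q\in j(\Delta)(a)=D$.
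\end{proof}

Fix a $\mathbb C$-generic $H_0=H$ over $V$. Applying the lemma over $M_n$, define $H_{n+1}=H_n'$. Thus $H_n$ is $j_n(\mathbb C)$-generic over $M_n$. The models $W_n=M_n[H_n]$ form a decreasing sequence.

Let $c\in j_\omega(\Gamma)$. Choose $n$ with $c\in\ran(k_n)$, and write $c=k_m(c_m)$ for $m\geq n$. Note that $c_m\in j_m(\Gamma)\subseteq M_{m+1}$. Define
\begin{equation}\label{defF}
F(c)=k_n(H_n(c_n))^\frown\langle k_{m+1}(c_m):n\leq m<\omega\rangle.
\end{equation}
By \eqref{append}, this does not depend on $n$. Consequently $F\in W_n$ for every $n$.

For $x\in M_\omega$, let $L(x,F)$ be the least inner model of $\mathrm{ZF}$ having $x$ and $F$ as elements. Put
$$N=\bigcup_{x\in M_\omega}L(x,F).$$
This union is directed and definable in $V[H]$. So $N$ is transitive, almost universal and closed under the G\"odel operations, and hence it is an inner model of $\mathrm{ZF}$. It satisfies Choice, because $L(x,F)$ does so whenever $x$ is a well-ordering of a sufficiently large rank initial segment of $M_\omega$. Moreover,
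$$M_\omega\subseteq N\subseteq W_n\quad\text{for all }n<\omega.$$

\subsection{Closure and cardinal arithmetic}

The next lemma is our version of the decoding argument of \cite{HMP}.

\begin{lemma}\label{Closure}
Every sequence in $V[H]$ of fewer than $\delta$ elements of $M_\omega$ belongs to $N$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the closure of $\ran(j_\omega)$ under the partial operations $(f,x)\mapsto f(x)$ and $c\mapsto F(c)(i)$, for $i<\omega$. We check by induction on $n$ that $\ran(k_n)\subseteq\mathcal A$. This is clear for $n=0$. An element of $M_{n+1}$ has the form $x=j_{n,n+1}(f)(a)$ with $f\in M_n$ and $a\in j_n(\Gamma)$. Then $k_{n+1}(x)=k_n(f)(k_{n+1}(a))$. By \eqref{defF}, $k_{n+1}(a)$ is an entry of $F(k_n(a))$. So $k_{n+1}(x)\in\mathcal A$.

Now let $\langle x_\xi:\xi<\gamma\rangle$ be a sequence in $M_\omega$, with $\gamma<\delta$. Each $x_\xi$ is the value at $j_\omega(g_\xi)$ of a finite term $t_\xi$ in the above operations, for some finite tuple $g_\xi\in V$. The sequence $\langle(t_\xi,g_\xi):\xi<\gamma\rangle$ is in $V$, by the closure of $\mathbb C$. Since $\gamma<\crit(j_\omega)$, its image under $j_\omega$ is $\langle(t_\xi,j_\omega(g_\xi)):\xi<\gamma\rangle$, and this belongs to $M_\omega$. Using $F$, we can evaluate all the terms in $N$.
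\end{proof}

In particular, $\Pk(\lambda)$ is the same in $N$, $V$, $V[H]$ and each $M_n$. Also, a club subset of $\Pk(\lambda)$ in $N$ is a club in $V[H]$.

\begin{lemma}\label{Cardinals}
$N\cap V_\mu=M_\omega\cap V_\mu$. In $N$, we have $\kappa=\nu^+$, the cardinal $\mu$ is a strong limit of cofinality $\omega$, and $2^\mu>\mu^+$.
\end{lemma}

\begin{proof}
The forcing $j_n(\mathbb C)$ is $\rho_n$-closed in $M_n$. Together with (I2), this gives
$$W_n\cap V_{\delta_n}=M_n\cap V_{\delta_n}=M_\omega\cap V_{\delta_n}.$$
As $M_\omega\subseteq N\subseteq W_n$, the first assertion follows. It also follows that $\kappa=(\nu^+)^N$ and that each $\delta_n$ is inaccessible in $N$. The sequence $\langle\delta_n:n<\omega\rangle$ is in $N$ by Lemma \ref{Closure}. So $\mu$ is a strong limit of cofinality $\omega$ there.

Let $\theta$ be either $\rho$ or $\rho^+$. By (E3), each $j_{m,m+1}$ is continuous at $j_m(\theta)$, so $k_n''j_n(\theta)$ is cofinal in $j_\omega(\theta)$. Hence
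$$\cf^N(j_\omega(\theta))\geq\cf^{W_n}(j_\omega(\theta))=j_n(\theta)>\delta_n$$
for all $n$. As $\mu$ is singular in $N$, we get $\cf^N(j_\omega(\theta))>\mu$. The ordinals $j_\omega(\rho)$ and $j_\omega(\rho^+)$ have different cofinalities in $W_0$, and therefore in $N$. So $N$ has two regular cardinals in the interval $(\mu,j_\omega(\rho^+)]$, and $(\mu^{++})^N\leq j_\omega(\rho^+)$.

Finally, let $\mu\leq c<j_\omega(\rho^+)$. Then $c\in j_\omega(\Gamma)$. For large $m$ we have $c=k_m(c_m)$ with $\delta_m\leq c_m<\delta_{m+1}$, and so $k_{m+1}(c_m)=c_m$. By \eqref{defF}, for all large $m$ the only entry of $F(c)$ in $[\delta_m,\delta_{m+1})$ is $c_m$. Thus $c\mapsto\ran(F(c))\cap\mu$ is an injection in $N$ from $[\mu,j_\omega(\rho^+))$ into $\mathcal P(\mu)$. So $2^\mu\geq\mu^{++}$ in $N$.
\end{proof}

\subsection{The proof of Theorem \ref{Main1}}

We first reduce both main theorems to showing that a certain set belongs to $N$.

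\begin{lemma}\label{Reduce}
Let $d$ be a thin $(\kappa,\lambda)$-list in $N$. Then $T^d$ has a branch $b\in V[H]$ such that, if $b\in N$, then $b$ is an ineffable branch of $d$ in $N$.
\end{lemma}

\begin{proof}
By the remarks after Lemma \ref{Closure}, $d$ is a thin list in $V[H]$, and $T^d$ is computed in the same way in both models. By Proposition \ref{Prep}(b), $\nu$ is a limit of supercompact cardinals in $V[H]$. Theorem \ref{HS} gives an ineffable branch $b$ of $d$ in $V[H]$. The set $\{x:d_x=b\cap x\}$ is stationary in $V[H]$, so it meets every club of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
In view of Lemma \ref{Cardinals}, it remains to prove $\ITP(\kappa,\mu)$ in $N$. Let $d\in N$ be a thin $(\kappa,\mu)$-list, and let $b$ be given by Lemma \ref{Reduce}.

Fix $n<\omega$. The thin tree $\langle T^d_x:x\in\Pk(\delta_n)\rangle$ belongs to $N\cap V_\mu$, and therefore to $M_\omega$. The set $b\cap\delta_n$ is a branch of this tree in $V[H]$. By Lemma \ref{Silver} it belongs to $V$, and by Corollary \ref{AllN} it belongs to every $M_m$. Its rank is less than $\delta_{n+1}$, so it belongs to $M_\omega$ by (I2).

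Lemma \ref{Closure} now shows that $\langle b\cap\delta_n:n<\omega\rangle\in N$. Hence $b\in N$.
\end{proof}

\subsection{The proof of Theorem \ref{Main2}}

We need two more facts about $N$. The first is a homogeneity argument. The second is the usual Bukovsk\'y--Dehornoy argument.

\begin{lemma}\label{Homog}
If a $(\kappa,\lambda)$-list $d\in N$ is ordinal definable in $N$ from a function $f:\mu\to\mathrm{Ord}$, then $d\in M_n$ for all $n<\omega$.
\end{lemma}

\begin{proof}
We first check that $f$ belongs to every $M_n$. For $m\leq n$ we have $f\rest\delta_m\in W_n$, and so $f\rest\delta_m\in M_n$ by the closure of $j_n(\mathbb C)$. By (I1), the same is true when $m>n$. The sequence $\langle f\rest\delta_m:m<\omega\rangle$ is in $V$, and so it is in each $M_n$ by (I3).

Next we show that $d\in V$. Let $p,p^*\in\mathbb C$ have the same domain $X$, with $p\subseteq H$. Let $H^*$ be obtained from $H$ by replacing $p$ with $p^*$. Then $H^*$ is generic and $V[H^*]=V[H]$. Let $F^*$ and $N^*$ be the objects defined from $H^*$.

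By induction on $n$, the functions $H_n$ and $H_n^*$ agree outside $j_n(X)$. For $c\in j_n(X)$, their values consist of $j_n(p)(c)$ and $j_n(p^*)(c)$, respectively, followed by the same finite sequence. So $F$ and $F^*$ agree outside $j_\omega(X)$. For $c\in j_\omega(X)$, we get $F^*(c)$ from $F(c)$ by replacing the initial segment $j_\omega(p)(c)$ with $j_\omega(p^*)(c)$. Thus $F^*\in N$ and $F\in N^*$, and therefore $N^*=N$.

Any condition can serve as $p^*$. It follows that every statement true in $N$ with parameters in $V\cap N$ is forced by the empty condition to hold in $N$. Now $d$ is a subset of $\Pk(\lambda)\times\Pk(\lambda)$ defined in $N$ from such parameters. So $d$ can be defined in $V$ from the forcing relation.

The model $N$ is obtained from $M_n$ and $H_n$ by the same recipe as from $V$ and $H$. The same argument, run over $M_n$, shows that $d\in M_n$.
\end{proof}

\begin{lemma}\label{Intersection}
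Every set of ordinals $b\in\bigcap_{n<\omega}M_n$ belongs to $N$.
\end{lemma}

\begin{proof}
Let $b_n=\{\xi:k_n(\xi)\in b\}$. By (I1), $b_n\in M_n$. If $\eta\in\ran(k_n)$, then $\eta\in b$ if and only if $\eta\in k_n(b_n)$. So $b$ is the set of ordinals that belong to $k_n(b_n)$ for all large $n$. The sequence $\langle k_n(b_n):n<\omega\rangle$ is in $N$ by Lemma \ref{Closure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $d$ be a list as in the statement, and let $b$ be given by Lemma \ref{Reduce}. By Lemma \ref{Homog}, $T^d$ belongs to every $M_n$. By Lemma \ref{Silver}, $b\in V$. By Corollary \ref{AllN}, $b$ belongs to every $M_n$. Hence $b\in N$ by Lemma \ref{Intersection}.
\end{proof}

\subsection{What happens at $\mu^+$}

Neither theorem can be improved in $N$ to cover arbitrary lists on $\mu^+$. The obstruction resembles the weak square sequences produced by Prikry forcing, which are used in \cite{HMP} to destroy strong compactness.

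\begin{prop}\label{Sharp}
$\TP(\kappa,\mu^+)$ fails in $N$.
\end{prop}

\begin{proof}
Let $J=[\mu,j_\omega(\rho))$ and $R_m=\ran(k_m)\cap j_\omega(\rho)$. Every $\alpha\in J$ belongs to $R_m$ for all large $m$. The set $R_m$ contains the supremum of each of its non-empty subsets of size less than $\kappa$.

Define $s:\rho\to\Gamma$ by $s(\alpha)=j''\alpha$. Suppose that $\alpha=k_m(\alpha_m)\in J$. The entry of $F(j_\omega(s)(\alpha))$ that is added at stage $m$ in \eqref{defF} is
$$k_{m+1}(j_{m,m+1}''\alpha_m)=k_m''\alpha_m=R_m\cap\alpha.$$
This set has order type less than $\rho_m$, and its intersection with $\mu$ is $\delta_m$.

In $N$, for $\alpha\in J$ and $m<\omega$, let $X_m(\alpha)$ be the last entry $X$ of $F(j_\omega(s)(\alpha))$ that is a subset of $\alpha$ of order type less than $\rho_m$ with $X\cap\mu=\delta_m$. If there is no such entry, put $X_m(\alpha)=\emptyset$. By the previous paragraph,
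\begin{equation}\label{guess}
X_m(\alpha)=R_m\cap\alpha\quad\text{whenever }\alpha\in R_m\cap J.
\end{equation}
In particular $\alpha=\bigcup_mX_m(\alpha)$ has size $\mu$ in $N$. With the proof of Lemma \ref{Cardinals}, this gives $j_\omega(\rho)=(\mu^+)^N$.

Work in $N$. Let $\mathcal S_m$ be the family of sets $X\subseteq J$ that contain the suprema of their non-empty subsets of size less than $\kappa$ and satisfy $X\cap\beta=X_m(\beta)\cap J$ for all $\beta\in X$. For $u\subseteq\omega\times J$, write $u_m$ for its $m$th section. Given $x\in\Pk(\omega\times J)$, let $T_x$ consist of the sets $u\subseteq x$ such that:
\begin{enumerate}
\item for every $m$, there is $X\in\mathcal S_m$ with $u_m=X\cap x_m$;
\item for some $\alpha\in J$ above $\bigcup_mx_m$, we have $u_m=X_m(\alpha)\cap x_m$ for all large $m$.
\end{enumerate}
By \eqref{guess}, clause (2) does not depend on $\alpha$. So these sets are closed under restriction. Also by \eqref{guess}, $(X_m(\alpha)\cup\{\alpha\})\cap J\in\mathcal S_m$ for all large $m$, and so $T_x\neq\emptyset$.

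A non-empty trace $X\cap x_m$ with $X\in\mathcal S_m$ is determined by its supremum, so there are at most $\nu$ such traces. Any two members of $T_x$ differ in only finitely many sections. Hence $|T_x|\leq\nu$, and $T$ is a thin tree on a set of size $\mu^+$.

Suppose that $Y\in N$ is a branch of $T$. Applying (1) to two-element sets $x$, we see that $Y_m\cap\beta=X_m(\beta)\cap J$ for all $\beta\in Y_m$. So $Y_m$ has order type at most $\rho_m$, and there is $\beta\in J$ above all the $Y_m$. But (2), applied to $x=\omega\times\{\beta\}$, gives $\beta\in Y_m$ for all large $m$. This is a contradiction.
\end{proof}

\section{A summary of what is known}\label{S5}

Let $\mu>\kappa$ be a strong limit cardinal of countable cofinality. The equality $2^\mu=\mu^+$ follows if $\kappa$ is $\mu$-strongly compact \cite{Sol}. For regular $\kappa\geq\omega_2$, it also follows from $\mathrm{ISP}$ at $\kappa$ \cite{Via,Kru}, and from the concrete narrow system property at $\kappa$ \cite{LH}.

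By Theorems \ref{Main1} and \ref{Main2}, it does not follow from $\ITP(\kappa,\mu)$, even together with the super tree property for all lists that are ordinal definable from $\mu$-sequences of ordinals. So a proof of a positive answer to Question \ref{Q1} would have to use lists on a cardinal larger than $\mu$. It could not use only lists that are definable in this sense.

Our model also separates two consecutive levels of these principles. A $\mu$-strongly compact cardinal $\kappa$ is $\mu^+$-strongly compact when $\cf(\mu)<\kappa<\mu$. Theorem \ref{Main1} and Proposition \ref{Sharp} show that this has no analogue for thin lists.

\begin{cor}
If two extendible cardinals are consistent, then it is consistent that there are $\kappa<\mu$ with $\cf(\mu)=\omega$ such that $\ITP(\kappa,\mu)$ holds and $\TP(\kappa,\mu^+)$ fails.
\end{cor}

\section{Open questions and concluding remarks}\label{S6}

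The tree in Proposition \ref{Sharp} exists because $F$ guesses $R_m\cap\alpha$ correctly at every point of $R_m$ above $\mu$, and $R_m$ is closed under small suprema. Some choice of representatives for the sequences of seeds is needed to obtain a model of $\ZFC$ by our method. We do not know whether it can be made without creating such a tree.

\begin{quest}
Is $\TP(\kappa,\mu^+)$ consistent with $2^\mu>\mu^+$, where $\mu>\kappa$ is a strong limit cardinal of countable cofinality?
\end{quest}

In our model $\kappa$ is the successor of a singular cardinal. This matters, since Proposition \ref{Prep}(c) was obtained by reflecting $\tau$ to $\nu$.

\begin{quest}
Can Theorem \ref{Main1} hold with $\kappa=\omega_2$?
\end{quest}

\begin{thebibliography}{CHM+20}

\bibitem[Adk26]{Adk}
William Adkisson.
\newblock A note on narrow systems.
\newblock arXiv:2610.00934, 2026.

\bibitem[BHU19]{BHU}
Omer Ben-Neria, Yair Hayut, and Spencer Unger.
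\newblock Stationary reflection and the failure of SCH.
\newblock arXiv:1908.11145, 2019.

\bibitem[Buk77]{Buk}
Lev Bukovsk\'y.
\newblock Iterated ultrapowers and Prikry's forcing.
\newblock {\em Commentationes Mathematicae Universitatis Carolinae}, 18(1):77--85, 1977.

\bibitem[CHM+20]{CHMNSU}
James Cummings, Yair Hayut, Menachem Magidor, Itay Neeman, Dima Sinapova, and Spencer Unger.
\newblock The ineffable tree property and failure of the singular cardinals hypothesis.
\newblock {\em Transactions of the American Mathematical Society}, 373, 2020.

\bibitem[Deh78]{Deh}
Patrick Dehornoy.
\newblock Iterated ultrapowers and Prikry forcing.
\newblock {\em Annals of Mathematical Logic}, 15(2):109--160, 1978.

\bibitem[Fon14]{Fon}
Laura Fontanella.
\newblock The strong tree property at successors of singular cardinals.
\newblock {\em The Journal of Symbolic Logic}, 79, 2014.

\bibitem[Hay17]{Hay17}
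Yair Hayut.
\newblock Magidor--Malitz reflection.
\newblock {\em Archive for Mathematical Logic}, 56, 2017.

\bibitem[Hay23]{Hay23}
Yair Hayut.
\newblock Prikry type forcings and the Bukovsk\'y--Dehornoy phenomena.
\newblock arXiv:2308.05553, 2023.

\bibitem[HMP19]{HMP}
Yair Hayut, Menachem Magidor, and Alejandro Poveda.
\newblock Identity crisis between supercompactness and Vop\v{e}nka's principle.
\newblock arXiv preprint, 2019.

\bibitem[HS19]{HS19}
Sherwood Hachtman and Dima Sinapova.
\newblock ITP, ISP, and SCH.
\newblock {\em The Journal of Symbolic Logic}, 84, 2019.

\bibitem[HS20]{HS20}
Sherwood Hachtman and Dima Sinapova.
\newblock The super tree property at the successor of a singular.
\newblock {\em Israel Journal of Mathematics}, 236, 2020. arXiv:1806.00820.

\bibitem[HU20]{HU}
Yair Hayut and Spencer Unger.
\newblock Stationary reflection.
\newblock {\em The Journal of Symbolic Logic}, 85, 2020.

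\bibitem[Jec03]{Jec}
Thomas Jech.
\newblock {\em Set Theory}.
\newblock Springer, third millennium edition, 2003.

\bibitem[Kru19]{Kru}
John Krueger.
\newblock Guessing models imply the singular cardinal hypothesis.
\newblock {\em Proceedings of the American Mathematical Society}, 147, 2019.

\bibitem[Lav78]{Lav}
Richard Laver.
\newblock Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing.
\newblock {\em Israel Journal of Mathematics}, 29(4):385--388, 1978.

\bibitem[LH23]{LH}
Chris Lambie-Hanson.
\newblock Narrow systems revisited.
\newblock arXiv:2304.02132, 2023.

\bibitem[LMS90]{LMS}
Jean-Pierre Levinski, Menachem Magidor, and Saharon Shelah.
\newblock Chang's conjecture for $\aleph_\omega$.
\newblock {\em Israel Journal of Mathematics}, 69, 1990.

\bibitem[Mer07]{Mer07}
Carmi Merimovich.
\newblock Prikry on extenders, revisited.
\newblock {\em Israel Journal of Mathematics}, 160, 2007.

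\bibitem[Mer11]{Mer11}
Carmi Merimovich.
\newblock Supercompact extender based Prikry forcing.
\newblock {\em Archive for Mathematical Logic}, 50, 2011.

\bibitem[MS96]{MS}
Menachem Magidor and Saharon Shelah.
\newblock The tree property at successors of singular cardinals.
\newblock {\em Archive for Mathematical Logic}, 35, 1996.

\bibitem[Sol74]{Sol}
Robert~M. Solovay.
\newblock Strongly compact cardinals and the GCH.
\newblock In {\em Proceedings of the Tarski Symposium}, pages 365--372, 1974.

\bibitem[Via12]{Via}
Matteo Viale.
\newblock Guessing models and generalized Laver diamond.
\newblock {\em Annals of Pure and Applied Logic}, 163, 2012.

\bibitem[Wei12]{Wei}
Christoph Wei\ss.
\newblock The combinatorial essence of supercompactness.
\newblock {\em Annals of Pure and Applied Logic}, 163, 2012.

\end{thebibliography}
\end{document}
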